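\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}\newcommand{\fz}{\mathfrak z}\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fgl}{\mathfrak{gl}}\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\spin}{\mathfrak{spin}}\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\cork}{\operatorname{cork}}
\newcommand{\pr}{\operatorname{pr}}
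\newcommand{\git}{/\!\!/}\newcommand{\red}{/\!\!/\!\!/}
\newcommand{\ul}{\underline}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title[Coisotropic reductions of equivariant slices]
{Coisotropic reductions of equivariant slices and root systems of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to central tori, the indecomposable coisotropic Hamiltonian reductions of equivariant
slices of non-simple semisimple groups. This reduces the coisotropy problem for arbitrary Whittaker
inductions to simple groups and symplectic representations. Those with isotropic stabilizers are built
from cotangent bundles of groups and from blocks in bijection with the reduced root systems of basic
classical Lie superalgebras.
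\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperspherical varieties}
Let $K$ be a connected complex reductive group. A symplectic Hamiltonian $K$-variety $M$ is
{\em coisotropic} if the Poisson bracket vanishes on $\C(M)^K$. For $M=T^*Y$ this means that $Y$ is
spherical~\cite{V}. Coisotropy is the main requirement in the definition of a hyperspherical variety.
By~\cite[Theorem 3.6.1]{BZSV}, every hyperspherical variety is a Whittaker induction, or a model variety
in the sense of~\cite{Lo2}:
\[M(K,H,e,V)=(K\times S_e\times V)\red H.\]
Here $(e,h,f)$ is an $\fsl_2$-triple in $\fk$ (possibly zero), $S_e=e+\fk^f$ is the Slodowy slice, $H$ is a
reductive subgroup of $Z_K(e,h,f)$, and $V$ is a symplectic $H$-module. We put $Q=Z_K(e,h,f)^\circ$.
As in~\cite{FU}, we study coisotropy and do not ask the general stabilizer to be connected. Then only the
Lie algebras matter.

The coisotropic quadruples are known when $H=K$~\cite{Kn,Lo1}. For $e=0$, $V=0$ they were found by
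Kr\"amer~\cite{Kr2} for simple $K$, and by Brion and Mikityuk~\cite{Br,Mi} in general. The case $e=0$ with
$V$ of cotangent type is treated in~\cite{KVS}. For arbitrary $e$, Finkelberg and Ukraintsev~\cite{FU}
classified the coisotropic equivariant slices $G\times Q\curvearrowright G\times S_e$, and observed that
their list matches the basic classical Lie superalgebras. Gan and Wang~\cite{GW} restricted the possible
nilpotents in orthogonal and symplectic groups. Mao, Wan and Zhang~\cite{MWZ} listed strongly tempered
quadruples; the completeness of that list rests on the conjectural duality of~\cite{BZSV}. Tang, Wan and
Zhang~\cite{TWZ} tabulated anomaly-free hyperspherical quadruples for simple $K$, and pointed out that no
classification is available for general $K$. We deal with the passage from simple to arbitrary $K$.

\subsection{Reduced slices and tails}
\label{tails}
When $V=0$ we speak of a {\em triple} $(\fk,\fh,e)$. It is {\em saturated} if $\fh$ contains its centralizer
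in $\fq$, and {\em indecomposable} if it is not a direct sum of two nonzero triples.

A {\em marking} of a triple $(\fg,\fh,e)$ is a decomposition $\fh=\fs\oplus\fn$ into ideals with $\fs$
semisimple. We indicate $\fs$ by underlining. The {\em double} of a marked triple is $(\fg\oplus\fs,\fh,e)$,
with $\fs$ embedded diagonally. Its variety is the reduced slice $(G\times S_e)\red N$, with the residual
action of $\fg\oplus\fs$. A marked triple is {\em admissible} if its double is coisotropic.

The following marked triples are called the symplectic and the orthogonal {\em tails}:
\[(\fsp_{2n+2},\ \ul{\fsl_2}\oplus\fsp_{2n},\ 0),\quad n\geq1;\qquad
(\fso_{a+4},\ \ul{\fsl_2}\oplus\fsl_2,\ (a,1^4)),\quad a\geq3\text{ odd}.\]
Suppose that $\fk=\fk'\oplus\fsl_2$ and that $\fh$ projects onto $\fsl_2$. To {\em graft} a tail
$(\fg,\ul{\fsl_2}\oplus\fn,e')$ on $(\fk,\fh,e)$ is to form the triple $(\fk'\oplus\fg,\fh\oplus\fn,e+e')$.
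For symplectic tails this is one of the inference rules of~\cite{KVS}.

\subsection{Classification}
Our main result, Theorem~\ref{list}, describes all the indecomposable saturated coisotropic triples with
$\fk$ semisimple and not simple. They are obtained by grafting tails on $(\fs\oplus\fs,\fs,0)$, on
$(\fsl_2^{\oplus3},\fsl_2,0)$, or on the double of a row of Table~\ref{tab}. In particular, $\fk$ has at most
three simple ideals.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
 & $\fg$ & $e$ & $\fh$ & $\fl$ & \\ \hline
1 & $\fsl_{a+n}$ & $(a,1^n)$ & $\ul{\fsl_n}\oplus\C$ & $0$ & $a\geq1$, $n\geq2$\\
2 & $\fso_{a+n}$ & $(a,1^n)$ & $\ul{\fso_n}$ & $0$ & $a$ odd, $n\geq3$, $a+n\geq5$\\
3 & $\fsp_{a+2n}$ & $(a,1^{2n})$ & $\ul{\fsp_{2n}}$ & $0$ & $a\geq2$ even, $n\geq1$\\
4 & $\fsp_6$ & $(3^2)$ & $\ul{\fsl_2}$ & $0$ & \\
5 & $G_2$ & short root & $\ul{\fsl_2}$ & $0$ & \\ \hline
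6 & $\fsl_{n+2}$ & $0$ & $\ul{\fsl_2}\oplus\fgl_n$ & $\fgl_{n-2}$ & $n\geq2$\\
7 & $\fsp_{2n+4}$ & $0$ & $\ul{\fsp_4}\oplus\fsp_{2n}$ & $\fsp_{2n-4}$ & $n\geq1$ ($\fl=0$ if $n=1$)\\ \hline
8 & $\fsp_{2n+6}$ & $(3^2,1^{2n})$ & $\ul{\fsp_2}\oplus\fsp_{2n}$ & $\fsp_{2n-2}$ & $n\geq1$\\
9 & $\fsp_8$ & $(3^2,1^2)$ & $\fsp_2\oplus\ul{\fsp_2}$ & $0$ & \\
10 & $\fso_{n+4}$ & $(2^2,1^n)$ & $\ul{\fsp_2}\oplus\fso_n$ & $\fso_{n-2}$ & $n\geq3$\\
11 & $\fso_7$ & $(2^2,1^3)$ & $\fsp_2\oplus\ul{\fso_3}$ & $0$ & \\
12 & $\fso_8$ & $(2^2,1^4)$ & $\ul{\fsp_2}\oplus\ul{\fsl_2}\oplus\fsl_2$ & $0$ & \\
13 & $\fso_{12}$ & $(4^2,1^4)$ & $\fsp_2\oplus\ul{\fsl_2}\oplus\fsl_2$ & $0$ & \\
14 & $\fso_{12}$ & $(2^2,1^8)$ & $\ul{\fsp_2}\oplus\spin_7$ & $\fsl_2$ & \\
15 & $E_7$ & $A_3$ & $\ul{\fsl_2}\oplus\fso_7$ & $\fsl_2$ & \\ \hline
\end{tabular}
\medskip
\caption{Admissible marked triples. For $e\neq0$ the summands of $\fh$ follow the order of the parts of $e$.
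We have $\fh=\fq$ whenever $e\ne0$, except in row 14. The general stabilizer $\fl$ of the double lies in $\fn$.}
\label{tab}
\end{table}

This extends both the theorem of~\cite{FU}, which gives rows 1--5, and the Brion--Mikityuk theorem, which
is the case $e=0$. Both are used in the proof. Rows 8--15 and the orthogonal tails belong to neither list.
Some individual examples occur in work on period integrals, see the tables of~\cite{MWZ}; the point here
is completeness.

Theorem~\ref{matter} then removes the assumptions that $\fh$ is saturated and $V=0$. An arbitrary quadruple
is coisotropic if and only if three conditions hold: its saturation is a coisotropic triple, a linear
condition on the center of $\fh$ is met, and an explicit symplectic representation is coisotropic.
Two things are not done here. We do not tabulate the triples with $\fk$ simple, and we do not expand the
last condition, which is decided by the tables of~\cite{Kn,Lo1}, into a list of modules $V$.

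\subsection{$S$-duality}
A {\em level} on $M(K,H,e,V)$ is a nondegenerate invariant symmetric form $\kappa$ on $\fk$ with
$\kappa|_\fh=0$. Equivalently, all the stabilizers are isotropic. Every equivariant slice has a level, and so
does $G\times S_e\times V=M(G\times H,H,e,V)$ for any reductive $H\subset Z_G(e,h,f)$ and any $V$: take a trace
form on $\fg$ and its negative on $\fh$. The notion is suggested by the quantum Gaiotto
conjectures~\cite[\S2]{BFGT} and by the way Lie superalgebras arise from invariant forms in~\cite{GaW}.

In~\S\ref{super} we list all the coisotropic quadruples with a level, with no restriction on $K,H,e,V$.
They are orthogonal sums of blocks. To each block other than $T^*G$ one uniform rule attaches a finite subset
of a Cartan subalgebra of $\fk$. This gives a bijection with the reduced root systems of basic classical Lie
superalgebras, in which the parameter of $D(2,1;\alpha)$ is the level. Thus the table of~\cite{FU}, including
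the Gelfand--Tsetlin and enhanced cases added there by hand, has an intrinsic characterization among all
Whittaker inductions. This is a statement about root systems; we prove no categorical form of $S$-duality.

\section{Coisotropic reductions}
\label{yes}

\subsection{Generalities}
We pass freely to finite covers and identity components, and identify $\fk$ with $\fk^*$ by the trace form of
a faithful representation. Superscripts denote fixed points, $\one$ is the trivial module, and
$T^*X=X\oplus X^*$ for a module $X$. For reductive $\fr$ let $u(\fr)$ be the number of positive roots, and put
\[b(\fr)=u(\fr)+\rk\fr,\qquad d(e)=\tfrac12(\dim S_e-\rk\fk).\]

Set $\fm=\fk^f\cap\fh^\perp$ and $W=\fm\oplus V$. The moment map equation determines the $\fh$-component of a
point of $S_e$, so
\[M=M(K,H,e,V)\simeq K\times^HW,\qquad \C[M]^K=\C[W]^H.\]
The $H$-module $W$ is self-dual, since the multiplicity spaces of $\fsl_2$ in $\fk$ are self-dual.
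Let $L\subset H$ be the principal isotropy group of $W$, that is, the stabilizer of a point in the closed orbit
over a general point of $W\git H$. Put
\[\rho_H(W)=\dim W\git H+\rk L.\]
By the slice theorem~\cite{Lu1}, if $Hw$ is closed, then replacing $(H,W)$ by the slice module
$(H_w,W/\fh w)$ changes neither $L$ nor $\rho$.

\begin{defn}
The corank $\cork M$ is the rank of the Poisson bracket on $\C(M)^K$. Equivalently, it is the rank of the
symplectic form on $(\fk m)^\perp$ for general $m\in M$.
\end{defn}

So $M$ is coisotropic exactly when $\cork M=0$, and the corank is additive in direct sums.
The next formula is a variant of those of Panyushev~\cite{P} for cotangent bundles and of
Losev~\cite[Proposition 1]{Lo1} for symplectically stable actions. We need it without stability.

\begin{lemma}
\label{cork}
The field $\C(W)^H$ is the fraction field of $\C[W]^H$, and $\cork M=\rho_H(W)-\rk K$.
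\end{lemma}

\begin{proof}
Write an invariant rational function as $p/q$ with $p,q$ coprime. These are semi-invariants of the same weight.
Self-duality provides a semi-invariant $r\neq0$ of the opposite weight, and $p/q=pr/qr$. This proves the first
claim. Hence $\dim(\fk m)^\perp=\dim W\git H$ for general $m$.

Let $\Phi$ be the moment map. Since $(\fk m)^\perp=\ker d\Phi$, the radical $\fk m\cap(\fk m)^\perp$ has dimension
\[\dim Km-\dim K\Phi(m)=\dim\Phi(M)-\dim K\Phi(m).\]
The fibers of $\fk\to\fk\git K$ are finite unions of orbits, so this is the dimension of the image of $M$ in
$\fk\git K$. We must show that it equals $\rk K-\rk L$.

Let $A$ be a maximal torus of $L$. The map $M^A\to M\git K$ is dominant. Each component of $M^A$ is a symplectic
Hamiltonian $K^A$-variety on which the $\fa$-component of $\Phi$ is constant. So $\Phi$ maps it to a translate
of $\fk^A\cap\fa^\perp$ by an element of $\fa$. The image of such a translate in $\fk\git K$ has dimension
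$\rk K-\dim A$. At a point with stabilizer $L$, the stabilizer in $\fk^A$ is $\fl^A=\fa$. Therefore the component
through this point maps dominantly to its translate.
\end{proof}

Fix a maximal torus $T\subset H$. For a rational subspace $F\subset\ft^*$, let $2w(F)$ be the number of nonzero
weights of $W$ in $F$, with multiplicities, and let $2r(F)$ be the number of roots of $\fh$ in $F$.

\begin{prop}
\label{fixed}
\textup{(1)} If $A\subset H$ is diagonalizable, then $\cork M(K^A,H^A,e,V^A)\leq\cork M$. Here $K$ and $H$
may be disconnected.

\textup{(2)} If $M$ is coisotropic, then $d(e)\leq\dim\fh$, and $w(F)\leq r(F)+\dim F$ for all $F$. The latter is
an equality if $F$ is the annihilator of a maximal torus of $L$ contained in $T$.
\end{prop}

\begin{proof}
(1) The variety $M(K^A,H^A,e,V^A)=K^A\times^{H^A}W^A$ is open and closed in $M^A$. Hamiltonian fields of
$A$-invariant functions are tangent to $M^A$, so the restriction $\C[W]^H\to\C[W^A]^{H^A}$ is Poisson. It is finite,
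because $W^A\git N_H(A)\to W\git H$ is finite~\cite{Lu2} and $H^A$ has finite index in $N_H(A)$. So both coranks
are ranks of the matrix of brackets of generators of $\C[W]^H$, at a general point of $W^A$ and of $W$
respectively.

(2) For a subtorus $A\subset T$ put
\[\chi(A)=\dim W^A-\dim H^A+2\dim A-\rk K.\]
As $A$ acts trivially on $W^A$, Lemma~\ref{cork} and (1) give $\chi(A)\leq\cork M=0$. For $A=1$ this implies
$d(e)\leq\dim\fh$. Also $\chi(T)=\dim(\fk^T)^f-\rk K+\dim V^T\geq0$, so $\chi(T)=0$. If $F$ is the annihilator of
$\fa$, then
\[\chi(A)=\chi(A)-\chi(T)=2\bigl(w(F)-r(F)-\dim F\bigr),\]
which proves the inequality. If $A$ is a maximal torus of $L$, then $W^A\to W\git H$ is dominant, and $H^A$ has an
orbit of dimension $\dim H^A-\dim A$ in $W^A$. Hence $\rho_H(W)-\rk K\leq\chi(A)$, and $\chi(A)=0$.
\end{proof}

\begin{lemma}
\label{hered}
If $(\fk,\fh,e)$ is coisotropic, then so are the following triples:

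\textup{(1)} $(\fk,\fh',e)$, for any reductive $\fh'$ with $\fh\subset\fh'\subset\fq$;

\textup{(2)} $(\fk_1,\pr_1\fh,e_1)$, if $\fk=\fk_1\oplus\fk_2$ and $e=e_1+e_2$;

\textup{(3)} $(\fk_1\oplus\fr,\fh,e_1)$, if moreover $\fr$ is reductive and $\pr_2\fh\subset\fr\subset\fq\cap\fk_2$.

\noindent In particular, $\fh$ is spherical in $\fq$.
\end{lemma}

\begin{proof}
A triple is coisotropic if and only if the brackets of $H$-invariant regular functions on the Poisson variety $S_e$
vanish on $e+\fm$. In each case there is a Poisson map from $S_e$ to the new slice: the identity, the projection, or
the product of the identity with the moment map $S_{e_2}\to\fr$. It pulls invariants back to invariants, and the
image of $e+\fm$ contains the corresponding subspace for the new triple. The last claim is (3) with $\fk_1=0$ and
$\fr=\fq$.
\end{proof}

The {\em saturation} of $H$ is the product $\tilde H$ of $H$ with a maximal torus of $Z_Q(H)$. The triple
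$(\fk,\tilde\fh,e)$ is saturated. Let $\tilde L$ be the principal isotropy group of its module $\tilde\fm$, and let
$U$ be the nontrivial part of the corresponding slice module. Then $U$ is self-dual and $\C[U]^{\tilde L}=\C$.
The absence of quadratic invariants forces every irreducible summand of $U$ to be symplectic.
The following reduction is modelled on the sphericity criterion of~\cite{KVS}; compare also~\cite[\S3.6]{BZSV}.

\begin{thm}
\label{matter}
For every quadruple,
\[\cork M(K,H,e,V)=\cork M(K,\tilde H,e,0)+2\dim\tilde\fh/(\fh+\tilde\fl)
+\cork\bigl(H\cap\tilde L\curvearrowright U\oplus V\bigr).\]
So the quadruple is coisotropic if and only if all three terms vanish.
\end{thm}

\begin{proof}
Put $c=\dim\tilde\fh/\fh$, $c'=\dim\tilde\fh/(\fh+\tilde\fl)$ and $L'=H\cap\tilde L$. Since $\tilde\fh/\fh$ is
abelian, $\rk L'=\rk\tilde L-(c-c')$. We have $W=\tilde\fm\oplus\one^c\oplus V$. Take $x\in\tilde\fm$ with closed
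$\tilde H$-orbit and stabilizer $\tilde L$. As $H$ is normal in $\tilde H$, the orbit $Hx$ is closed too. Its slice
module in $W$ is the sum of $U\oplus V$ and a trivial module of dimension $\dim\tilde\fm\git\tilde H+c+c'$. Therefore
\[\rho_H(W)=\rho_{\tilde H}(\tilde\fm)+2c'+\bigl(\rho_{L'}(U\oplus V)-\rk L'\bigr).\]
Now apply Lemma~\ref{cork} to both quadruples and to $U\oplus V=M(L',L',0,U\oplus V)$.
\end{proof}

In a saturated triple $\fh$ contains the center $\fz$ of $\fk$, and $(\fz,\fz,0)$ splits off. So it suffices to
consider indecomposable saturated triples with $\fk$ semisimple. All lists below are up to isomorphism, including
outer automorphisms.

\begin{thm}
\label{list}
\textup{(1)} A saturated marked triple $(\fg,\fs\oplus\fn,e)$ with $\fg$ simple and $\fs\neq0$ is admissible if and
only if $\fs=\fg$, or it is a tail, or it appears in Table~\ref{tab}.

\textup{(2)} An indecomposable saturated triple $(\fk,\fh,e)$ with $\fk$ semisimple and not simple is coisotropic if
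and only if it is obtained by grafting tails (possibly none) on one of the following:

\quad\textup{(a)} $(\fs\oplus\fs,\fs,0)$ with $\fs$ simple;

\quad\textup{(b)} $(\fsl_2^{\oplus3},\fsl_2,0)$;

\quad\textup{(c)} the double of a row of Table~\ref{tab}.

\noindent For all these triples $U=0$. The algebra $\fl$ is a Cartan subalgebra of $\fs$ in \textup{(a)}, is zero in
\textup{(b)}, and is given by the table in \textup{(c)}. A symplectic tail adds a summand $\fsp_{2n-2}$ to $\fl$, and
an orthogonal tail adds nothing.
\end{thm}

The rest of~\S\ref{yes} shows that the listed triples are coisotropic and computes $\fl$. In each case the general
orbits in $W$ are closed, which gives $U=0$. Completeness is proved in~\S\ref{no}.

\subsection{Abelian $\fn$}
For a marked triple $(\fg,\fs\oplus\fn,e)$ write $\fm=\fg^f\cap\fh^\perp$. The module of the double is $\fm\oplus\fs$.
Let $T_\fs$ be a maximal torus for $\fs$. Taking the slice at a regular semisimple element of $\fs$, we get
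\begin{equation}
\label{double}
\cork(\text{double})=\rho_{T_\fs N}(\fm)-\rk\fg.
\end{equation}
By Proposition~\ref{fixed}(2), an admissible marked triple satisfies
\begin{equation}
\label{sigma}
\sigma:=b(\fs)+\dim\fn-d(e)\geq0.
\end{equation}

\begin{prop}
\label{abel}
Let $\fg$ be simple, $\fh\neq\fg$, and $\fn$ abelian. Both the double and the $G\times H$-variety $G\times S_e$ have
corank $2(d(e)-b(\fh))=-2\sigma$, and $\fl=0$. The corank vanishes exactly when $e$ is regular or the triple is in
rows \textup{1--5}, where we also allow $n=1$ in row \textup{1}, and $n=2$ with any odd $a$ in row \textup{2}.
\end{prop}

\begin{proof}
The kernel of the action of $\fh$ on $\fm$ is an ideal of $\fh$. It centralizes the $\fsl_2$-module generated by
$\fm$, which is $\fh^\perp$. So it is an ideal of $\fg$, and is zero. Thus the maximal torus $T_\fs N$ acts on the
self-dual module $\fm$ with finite kernel. Its general orbits are closed, and $\rho=\dim\fm-\rk\fh$. Now
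use~\eqref{double}. The same computation applies to $G\times S_e$, whose module is $\fm\oplus\fh$.

If $e\neq0$, the formula applies to $\fq$ as well, and gives $b(\fh)\leq b(\fq)\leq d(e)$. So the corank vanishes if
and only if $\fh=\fq$ and $G\times S_e$ is $G\times Q$-coisotropic. By the main theorem of~\cite{FU}, the nonzero
such $e$ are, up to isomorphism, the regular ones, the hooks in classical Lie algebras, and those of rows 4 and 5.
If $e=0$, the condition is that $\fh$ be spherical in $\fg\oplus\fh$. By~\cite{Kr1}, this means that $(\fg,\fh)$ is
$(\fsl_{n+1},\fgl_n)$ or $(\fso_{n+1},\fso_n)$.
\end{proof}

The first paragraph of the proof explains why the dimension bound is sufficient for equivariant slices. In~\cite{FU}
this is deduced from the classification.

\subsection{Rows 6--15}
By~\eqref{double}, we have to check that $\rho_{T_\fs N}(\fm)=\rk\fg$. In the following cases the general $N$-orbits in
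$\fm$ are closed, and $Y=\fm\git N$ is given by classical invariant theory. Here $\Pi\subset\Lambda^2\C^4$ is the
five-dimensional cone of decomposable bivectors.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{row}&\fm&Y&\dim Y-\rk\fs+\rk\fl\\ \hline
6&\C^2\otimes T^*\C^n&\C^2\otimes\C^2&4-1+(n-2)\\
7,\ n\geq2&\C^4\otimes\C^{2n}&\Lambda^2\C^4&6-2+(n-2)\\
7,\ n=1&\C^4\otimes\C^2&\Pi&5-2\\
8&(\C^2\otimes\C^{2n})\oplus\fsp_2\oplus\one&\fsp_2\oplus\one^2&5-1+(n-1)\\
10&(\C^2\otimes\C^n)\oplus\one&S^2\C^2\oplus\one&4-1+(\lfloor n/2\rfloor-1)\\
11&(\C^2\otimes\C^3)\oplus\one&\Lambda^2\C^3\oplus\one&4-1\\
12&(\C^2\otimes\C^2\otimes\C^2)\oplus\one&\Pi\times\one&6-2
\end{array}\]
The general $T_\fs$-orbits in $Y$ are closed and have finite stabilizers. So $\fl$ is the general stabilizer of $\fn$
in $\fm$, as listed in Table~\ref{tab}, and the last column is $\rho$. It equals $\rk\fg$.

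In row 9, $\fm$ is as in row 8 with $n=1$. The slice at a general element of $\fsp_2\subset\fm$ is the module
$(\C^2\otimes\C^2)\oplus\one^2$ of a two-dimensional torus. So $\fl=0$ and $\rho=4$.

In row 13, $\fm=(\C^2\otimes\C^2\otimes\C^2)\oplus\fsp_2\oplus\one^2$. The slice at a general element of $\fsp_2$ is
the module of row 12 plus $\one^2$. So $\fl=0$ and $\rho=6$.

In row 14, $\fm=(\C^2\otimes\C^8)\oplus\C^7\oplus\one$, where $\C^8$ is the spin module. The slice at a general vector
of $\C^7$ is the $T_\fs\times\mathrm{SL}_4$-module $(\C^2\otimes T^*\C^4)\oplus\one^2$. Its quotient by $\mathrm{SL}_4$
is $(\C^2\otimes\C^2)\oplus\one^2$, with general stabilizer $\mathrm{SL}_2$. So $\fl=\fsl_2\subset\fn$ and
$\rho=6-1+1=6$.

For row 15 we use the decomposition
\begin{equation}
\label{e7}
E_7=\fsl_2\oplus\fso_{12}\oplus(\C^2\otimes\C^{32}).
\end{equation}
The orbit $A_3$ contains the nilpotent $(5,1^7)$ of $\fso_{12}$, and the half-spin module restricts to
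$\fso_5\oplus\fso_7$ as $\C^4\otimes\C^8$. Hence $\fm$ is the module of row 14 plus $\one$, and $\rho=7$.

\subsection{Tails}
\label{graft}
In case (a) of Theorem~\ref{list}(2), $W=\fs$, the algebra $\fl$ is a Cartan subalgebra, and $\rho=2\rk\fs$.
In case (b), $W=\fsl_2^{\oplus2}$, $\fl=0$ and $\rho=3$. So both are coisotropic.

Grafting does not change the corank. Indeed, a tail has $\fn=\fsp_{2n}$ and $\fm=(\C^2\otimes\C^{2n})\oplus\one^t$ with
$n+t=\rk\fg-1$. Here $t=0$ for a symplectic tail, while $n=1$ and $t=(a-1)/2$ for an orthogonal one. Grafting adds this
$\fm$ to $W$. A general vector of $\C^2\otimes\C^{2n}$ has a closed orbit, stabilizer $\fh\oplus\fsp_{2n-2}$, and slice
module $W\oplus\one^{t+1}$. So $\fl$ acquires the summand $\fsp_{2n-2}$, and both $\rho$ and $\rk\fk$ grow by $n+t$.
In particular tails are admissible, since their doubles are grafts on $(\fsl_2\oplus\fsl_2,\fsl_2,0)$.

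\section{Non-coisotropic reductions}
\label{no}

We first prove necessity in Theorem~\ref{list}(1). By Proposition~\ref{abel} we may assume that $\fn$ is not abelian.
Until~\S\ref{several} we also assume that $\fs$ is simple. For $e=0$ the double is a spherical pair, and the
list of~\cite{Br,Mi}, reproduced in~\cite{KVS}, leaves rows 6, 7 and the symplectic tails. So let $e\neq0$.

\subsection{Classical Lie algebras}
Let $E$ be a module over $\langle e,h,f\rangle\oplus\fs$, nontrivial for $\fs$. It is {\em linear}, {\em orthogonal} or
{\em symplectic} according to the invariant form it is given, and $\fg(E)$ is $\fsl(E)$, $\fso(E)$ or $\fsp(E)$.
Let $\fn(E)$ be the centralizer of $\langle e,h,f\rangle\oplus\fs$ in $\fg(E)$. We call $E$ admissible if
$(\fg(E),\fs\oplus\fn(E),e)$ is, and write $\sigma(E)$ for the number~\eqref{sigma}. By Lemma~\ref{hered}(1), the
defining module of an admissible marked triple is admissible.

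The values of $\sigma$ below come from the standard formulas. If $e$ has Jordan type $\lambda$, with transpose $\mu$
and with $o$ odd parts, then $\dim S_e$ is $\sum\mu_i^2-1$, $\frac12(\sum\mu_i^2-o)$ or $\frac12(\sum\mu_i^2+o)$
respectively.

\begin{lemma}
\label{sub}
Let $E$ be admissible.

\textup{(1)} A direct summand $E'$ of $E$ (orthogonal, if there is a form) that is nontrivial for $\fs$ is admissible.

\textup{(2)} If $E=Y\oplus Y^*$ with $Y,Y^*$ isotropic submodules, then the linear module $Y$ is admissible.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{fixed}(1) to the double, and then Lemma~\ref{hered}(2). In (1), $A$ is generated by the
involution equal to $1$ on $E'$ and to $-1$ on its complement. In (2), $A=\C^\times$ acts with weights $1,-1$ on $Y,Y^*$.
\end{proof}

Let $[a]$ be the irreducible $a$-dimensional module of $\langle e,h,f\rangle$, with $[0]=0$. Symbols $\C^k$ denote
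$\fs$-modules, $kY=Y^{\oplus k}$, and $P=\C^2\otimes[2]$. We rewrite Proposition~\ref{abel} in terms of $E$, taking into
account the isomorphisms in small rank and triality, and add the cases $\fg(E)=\fs$ and $\fg(E)=\fso_4$. Up to automorphisms
of $\fs$, the admissible modules with abelian $\fn(E)$ are:
\begin{equation}
\label{base}
\begin{array}{ll}
\text{linear:}&\C^n\oplus[a]\ (\fsl_n),\quad\C^4\ (\fsp_4),\quad P\ (\fsl_2);\\[2pt]
\text{symplectic:}&\C^{2n}\oplus[a]\ (\fsp_{2n}),\quad\C^2\otimes[3]\ (\fsl_2);\\[2pt]
\text{orthogonal:}&\C^n\oplus[a]\ (\fso_n),\quad P\oplus k[1],\ k\leq2\ (\fsl_2),\quad T^*\C^3\ (\fsl_3),\\
&\C^8\ (\spin_7),\quad\C^4\otimes[2]\ (\fsp_4),\quad\C^2\otimes[4]\ (\fsl_2).
\end{array}
\end{equation}
Here $\fs$ is shown in parentheses, and $a$ is zero or has the parity required by the form. We have $\sigma=\rk\fs$ if
$\fs$ is an ideal of $\fg(E)$, that is, if $a=0$ or $E$ is the orthogonal module $P$. Otherwise $\sigma=0$.

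\subsection{Other markings in $\fsl_n$}
\label{linear}
Let $E$ be linear and admissible. The sum of its distinct irreducible constituents has abelian centralizer, so it is
in~\eqref{base}. A constituent that is nontrivial for $\fs$ cannot be repeated, since
\[\sigma(2\C^n)=2-3\tbinom n2\ \ (\fsl_n),\qquad\sigma(2\C^4)=-19\ \ (\fsp_4),\qquad\sigma(2P)=-7\]
are negative. So if $\fn(E)$ is not abelian, then $E=\C^n\oplus k[a]$ with $k\geq2$. But $\sigma(\C^n\oplus2[a])=3-n-a$.
This forces $a=1$, so $e=0$.

\subsection{Other markings in $\fsp_{2n}$ and $\fso_n$}
Let $E$ be admissible, orthogonal or symplectic, with $e\neq0$ and $\fn(E)$ not abelian. It is an orthogonal sum of
{\em atoms} of three kinds: irreducible nondegenerate modules; $Y\oplus Y^*$ with $Y\not\simeq Y^*$ irreducible; and $2Y$,
where $Y$ is irreducible with a form of the opposite sign. The centralizer of $k$ copies of an atom is $\fso_k$,
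$\fgl_k$ or $\fsp_{2k}$ respectively. An atom is {\em active} if it is nontrivial for $\fs$. The other atoms are the
{\em singles} $[c]$ and the {\em pairs} $2[a]$. In the orthogonal case $c$ is odd and $a$ is even; in the symplectic case
it is the other way round.

\subsubsection{There is exactly one active atom}
An active atom of the first two kinds is in~\eqref{base}. For the third kind, Lemma~\ref{sub}(2) gives $Y=\C^2$, $\C^4$ or
$P$. Then $\sigma(2Y)$ is $3$, $-3$ or $-1$ respectively. Only the orthogonal module $D=2\C^2$ survives.

Active atoms of the last two kinds are not repeated, by Lemma~\ref{sub}(2) and~\S\ref{linear}. Hence a sum of two active
atoms other than $D$ has abelian centralizer, and no such sum is in~\eqref{base}. The sums of $D$ with $\C^3$, $P$ and
$\C^2\otimes[4]$ have $\sigma=-4,-2,-3$. So $E$ has a unique active atom $E_0$.

\subsubsection{Modules without pairs}
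If $E_0\neq D$, there are at least three singles, since $\fn(E)$ is not abelian. The sum of $E_0$ with any two of them is
in~\eqref{base}. So $E=P\oplus n[1]$, which is row 10.

If $E_0=D$, the largest single $[c]$ has $c\geq3$, since $e\neq0$. A second single $[c']$ would give
$\sigma(D\oplus[c]\oplus[c'])=\delta_{cc'}-(c'+1)/2<0$. So $E=D\oplus[c]$ is an orthogonal tail. Note that
$\sigma(D\oplus[c])=1$ for every odd $c$.

\subsubsection{Modules with a pair $2[a]$}
Adding $2[a]$ to a module $E'$ of Jordan type $\lambda$ increases $d$ by $\lceil a/2\rceil+\sum_j\min(a,\lambda_j)$.
If $E'$ already contains $k$ such pairs, it follows that
\begin{equation}
\label{add}
\sigma(E'\oplus2[a])=\sigma(E')+4k+3-\lceil a/2\rceil-\sum_j\min(a,\lambda_j).
\end{equation}
Suppose that $E$ also contains a single $[c]$, and take $E'=E_0\oplus[c]$. Either $E'$ is in~\eqref{base}, with $\sigma=0$
and at least three Jordan blocks, or $E_0=D$, with $\sigma(E')=1$ and five blocks. In both cases~\eqref{add} is negative.
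So there are no singles.

For $E'=E_0$, the expression~\eqref{add} is nonnegative only for the following $(E_0,a)$:
\[(\C^2,1),\ (\C^4,1),\ (\C^2\otimes[3],1);\qquad(\C^2,3),\ (\C^3,2),\ (D,2),\ (D,4).\]
If all the pairs in $E$ have $a=1$, then $e\neq0$ leaves $E=(\C^2\otimes[3])\oplus2n[1]$, which is row 8.
In the last four cases $\sigma(E_0\oplus2[a])=0,0,1,0$, and $\sigma(E_0\oplus4[a])=-3,-1,-1,-7$. Moreover,
\[\sigma(\C^2\oplus2[3]\oplus2[1])=-2,\qquad\sigma(D\oplus2[4]\oplus2[2])=-6.\]
So in these cases $E=E_0\oplus2[a]$. We get row 9, row 11, row 10 with $n=4$, and row 13. For the third one we use
triality, which permutes the three simple ideals of $\fq$ for the minimal nilpotent of $\fso_8$.

\subsubsection{Proper subalgebras $\fn\subset\fn(E)$}
In all the cases found, $\fn(E)$ is semisimple, so a proper reductive subalgebra has codimension at least 2.
By~\eqref{sigma} we need $\sigma(E)\geq2$. This leaves row 8 with $n\geq2$ and row 10 with $n\geq5$, where~\eqref{sigma}
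reads
\begin{equation}
\label{small}
\dim\fn\geq n^2+2n\quad(\fn\subset\fsp_{2n}),\qquad\dim\fn\geq u(\fso_n)+n-1\quad(\fn\subset\fso_n).
\end{equation}
Suppose that $\fn$ preserves a nontrivial orthogonal decomposition $X_1\oplus X_2$ of $\C^{2n}$ or $\C^n$. Enlarge $\fn$ to
the stabilizer of this decomposition. An involution, as in Lemma~\ref{sub}(1), reduces us to $\dim X_i=2$ in row 8 and to
$\dim X_i=1$ in row 10. Then $\sigma=8-10$ and $\sigma=2-3$ respectively, a contradiction.

By Lemma~\ref{hered}, $\fn$ is spherical in $\fn(E)$. The proper subalgebras in Kr\"amer's list~\cite{Kr2} that preserve no
such decomposition are contained in $\fgl_n\subset\fsp_{2n}$ or $\fgl_{n/2}\subset\fso_n$, or are one of
\[G_2\subset\fso_7,\qquad\fsp_2\oplus\fsp_4\subset\fso_8,\qquad\spin_7\subset\fso_8.\]
Only $\spin_7$ satisfies~\eqref{small}. This is row 14.

\subsection{Other markings in exceptional Lie algebras}
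Here $\fh$ has at least two simple ideals, and~\eqref{sigma} says that $d(e)+u(\fs)\leq\dim\fh$. By the tables
in~\cite[\S13.1]{C}, the nonzero nilpotents with $\rk[\fq,\fq]\geq2$ and $d(e)<\dim\fq$ are the following. Each entry gives
the orbit, $d(e)$ and $\fq$.
\[\small\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
F_4&(A_1,16,C_3),\ (\tilde A_1,13,A_3),\ (\tilde A_2,9,G_2)\\ \hline
E_6&(A_1,25,A_5),\ (2A_1,20,B_3T_1),\ (A_2,15,A_2A_2),\ (2A_2,12,G_2),\\
&(A_3,10,B_2T_1),\ (D_4,6,A_2)\\ \hline
E_7&(A_1,46,D_6),\ (2A_1,37,B_4A_1),\ ((3A_1)'',36,F_4),\ (A_2,30,A_5),\\
&(A_3,21,B_3A_1),\ ((A_3+A_1)'',20,B_3),\ (D_4,15,C_3),\ (A_5'',12,G_2)\\ \hline
E_8&(A_1,91,E_7),\ (2A_1,74,B_6),\ (A_2,63,E_6),\ (A_3,46,B_5),\\
&(D_4,36,F_4),\ (D_5,20,B_3),\ (E_6,12,G_2)
\end{array}\]
Recall that $\fh$ is spherical in $\fq$. By~\cite{Kr2}, the largest dimension of a reductive spherical subalgebra with at
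least two simple ideals is as follows (there is none in $A_2$):
\[\begin{array}{cccccccccccc}
B_2&G_2&A_3&B_3&C_3&A_5&F_4&B_5&E_6&D_6&B_6&E_7\\ \hline
6&6&7&9&13&19&24&31&38&39&48&69
\end{array}\]
So $\dim\fh<d(e)$ whenever $[\fq,\fq]$ is simple. Three orbits remain.

For $A_2$ in $E_6$, the inequality forces $\fh=\fq$, and then fails because $u(\fs)=3$. For $A_3$ and $2A_1$ in $E_7$, it
forces $\fh=\fq$ and $\fs=\fsl_2$. The first of these is row 15. For the second, take $e=(3,1^9)$ in~\eqref{e7}. Then
$\fm=(\C^2\otimes\C^{16})\oplus\C^9\oplus\one$. Pass to the slice at a general vector of $\C^9$. By~\eqref{double} and
Lemma~\ref{cork}, the corank is that of the $\C^\times\times\mathrm{Spin}_8$-module $T^*(\C^8_+\oplus\C^8_-)$, where
$\C^\times$ acts on both half-spin modules by the same scalar. The ratio of their quadratic forms is a rational invariant.
So $\C^8_+\oplus\C^8_-$ is not spherical, and the corank is positive.

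\subsection{Several marked ideals}
\label{several}
Now let $e$ be arbitrary, $\fs$ not simple, and $\fn$ not abelian. Then $\fh$ has at least three simple ideals.
By Lemma~\ref{hered}(2), marking just one ideal of $\fs$ is admissible. So the underlying triple is that of row 10 with
$n=4$, or of row 13, and exactly two ideals are marked. The first case is row 12, by triality. In the second case
$\sigma=-1$. This proves Theorem~\ref{list}(1).

\subsection{Other gluings}
Let $(\fk,\fh,e)$ be a coisotropic triple as in Theorem~\ref{list}(2). Let $\fk_i$ be the simple ideals of $\fk$, and let
$\fh_i,e_i$ be the projections of $\fh,e$. For a simple ideal $\fs$ of $\fh$, let $n_\fs$ be the number of $\fk_i$ to which
it projects nontrivially. Call $\fs$ {\em shared} if $n_\fs\geq2$.

By saturation, the center of $\fh$ is its centralizer in $\fq$, so it is the sum of its intersections with the $\fk_i$.
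Hence $\fh$ is the direct sum of the shared ideals and the ideals $\fn_i=\fh\cap\fk_i$. Each $(\fk_i,\fh_i,e_i)$ is
saturated, and $\fh_i=\fs_i\oplus\fn_i$, where $\fs_i$ is the sum of the shared ideals that project to $\fk_i$.
Indecomposability means that the shared ideals connect all the $\fk_i$; in particular $\fs_i\neq0$.

These marked triples are admissible. To see this, apply Lemma~\ref{hered}(3) with $\fr$ the projection of $\fh$ to
$\bigoplus_{j\neq i}\fk_j$, and then discard the complement of $\fs_i$ in $\fr$ by Lemma~\ref{hered}(2). Let $I$ be the set
of $i$ for which we get a row of Table~\ref{tab}. For $i\notin I$, Theorem~\ref{list}(1) gives a tail or $\fs_i=\fk_i$, so
$\fs_i$ is simple.

If $I$ is empty, there is only one shared ideal $\fs$, and our triple is a graft on $(\fs^{\oplus k},\fs,0)$, $k\geq2$.
The latter is coisotropic by~\S\ref{graft}. So $k\,u(\fs)\leq\dim\fs=2u(\fs)+\rk\fs$, which gives cases (a) and (b).

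Suppose that $I$ is not empty. For $i\in I$, the algebra $\fl_i$ of the double lies in $\fn_i$. Choose it to have a Cartan
subalgebra inside $\ft\cap\fn_i$, and let $F_i\subset(\pr_i\ft)^*\subset\ft^*$ be the annihilator of that Cartan subalgebra.
Then $F_i$ contains all the roots of $\fs_i$. The equality in Proposition~\ref{fixed}(2), applied to the double, gives
\[w_i=r_i+\dim F_i,\]
where $2w_i$ and $2r_i$ count the nonzero weights of $\fm_i$ and the roots of $\fn_i$ in $F_i$.
Put $F=\sum_{i\in I}F_i$, and let $k_\fs$ be the number of $i\in I$ with $\fs\subset\fs_i$. We have
$\fm\simeq\bigoplus_i\fm_i\oplus\bigoplus_\fs\fs^{\oplus(n_\fs-1)}$. Summing over $i\in I$ and over the shared $\fs$ with
$k_\fs>0$, we obtain
\begin{gather*}
w(F)\geq\sum_iw_i+\sum_\fs(n_\fs-1)u(\fs),\qquad r(F)=\sum_ir_i+\sum_\fs u(\fs),\\
\dim F=\sum_i\dim F_i-\sum_\fs(k_\fs-1)\rk\fs.
\end{gather*}
By Proposition~\ref{fixed}(2),
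\[0\geq w(F)-r(F)-\dim F\geq\sum_\fs\bigl((n_\fs-2)u(\fs)+(k_\fs-1)\rk\fs\bigr).\]
So $n_\fs=2$ and $k_\fs=1$ for all these $\fs$. Thus, for $i\in I$, each simple ideal of $\fs_i$ is shared with exactly one
other $\fk_j$, and $j\notin I$. This $\fk_j$ has no other shared ideal. By connectedness, the triple is a graft on the double
of a single row. Theorem~\ref{list} is proved.\qed

\section{Isotropic stabilizers}
\label{super}

\subsection{Blocks}
Direct sums in this section are sums of complex Lie algebras and their modules. The splitting of the center need not
come from a splitting of the central torus.

\begin{thm}
\label{blocks}
A quadruple $(\fk,\fh,e,V)$ with a level $\kappa$ is coisotropic if and only if it is a $\kappa$-orthogonal direct sum of
the following blocks:

\textup{(0)} $(\fs\oplus\fs,\fs,0,0)$, with $\fs$ simple or one-dimensional;

\textup{(1)} $(\fg,0,e,0)$, with $\fg$ simple or one-dimensional and $e$ regular;

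\textup{(2)} $(\fg\oplus\fh,\fh,e,0)$, with $(\fg,\fh,e)$ as in rows \textup{1--5}, where now $n\geq1$ in row \textup{1},
and $n\geq2$ with any odd $a$ in row \textup{2};

\textup{(3)} $(\fgl_n\oplus\fgl_n,\fgl_n,0,T^*\C^n)$ and $(\fsp_{2n}\oplus\fsp_{2n},\fsp_{2n},0,\C^{2n})$, with $n\geq1$.
\end{thm}

\begin{proof}
Sums of blocks are coisotropic by~\S\ref{yes}. For type (3), use Theorem~\ref{matter} and the fact that a torus acts
coisotropically on $V$ if and only if its image is a maximal torus of $\mathrm{Sp}(V)$.

Conversely, let the quadruple be coisotropic. The Killing form of a simple Lie algebra is nonzero on any simple
subalgebra, so every simple ideal of $\fh$ is shared. We apply Theorem~\ref{matter}, Theorem~\ref{list} and
Proposition~\ref{abel} to the saturation. It is the sum of $(\fz,\fz,0)$, of triples of types (a) and (b), of doubles of
rows 1--5, and of triples from Proposition~\ref{abel} with $\fs=0$. Let $\fd\subset\fh$ be the sum of the simple ideals
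coming from type (a), and let $\ft_\fd$ be its Cartan subalgebra. Then $\tilde\fl=\fz\oplus\ft_\fd$ and $U=0$.
Theorem~\ref{matter} now says that $\fh+\fz=\tilde\fh$, and that $(\fh\cap\fz)\oplus\ft_\fd$ maps onto a Cartan subalgebra of
$\fsp(V)$.

So the image of $(\fh\cap\fz)\oplus\fd$ in $\fsp(V)$ is reductive of full rank. Such a subalgebra is a sum of algebras
$\fsp_{2n}$ and $\fgl_n$, and $V$ is the corresponding sum of modules $\C^{2n}$ and $T^*\C^n$. The other simple ideals of
$\fh$ commute with this image, so they act trivially. The center of $\fh$ acts on the spaces $\C^n\subset T^*\C^n$ by
characters $\psi_j$, which are linearly independent on $\fh\cap\fz$.

It remains to split the center. Complete the $\psi_j$ to a basis of $(\fh\cap\fz)^*$, and let $y_j$ be the dual basis.
The center of $\tilde\fh$ is $\fz\oplus\bigoplus_i\C c_i$, where the $c_i$ span one-dimensional tori in distinct simple ideals
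of $\fk$. In particular $\kappa(c_i,c_i)\neq0$. Since $\fh+\fz=\tilde\fh$, there are $z_i\in\fz$ such that $c_i+z_i$ lies in
$\fh$ and is killed by all the $\psi_j$. These elements and the $y_j$ form a basis of the center of $\fh$. As $\fh$ is
isotropic, the vectors $z_i,y_j$ are pairwise orthogonal, the $y_j$ are isotropic, and
$\kappa(z_i,z_i)=-\kappa(c_i,c_i)\neq0$. Therefore $\fz$ is the orthogonal sum of the lines $\C z_i$, of one hyperbolic plane
through each $y_j$, and of further lines.

Adjoining $\C z_i$ to the summand containing $c_i$ gives a block of type (2). If $y_j$ acts on $V$, its plane is the
center of a block of type (3). Otherwise the plane is a block of type (0). The further lines are blocks of type (1), and
all the remaining summands are blocks already.
\end{proof}

\subsection{Root systems}
Consider a block of type (1), (2) or (3). The nonzero weights of $W$ are the roots of $\fh$ together with
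$\pm\lambda_1,\dots,\pm\lambda_r$, where the $\lambda_i$ form a basis of $\ft^*$. Indeed, the nontrivial part of $W/\fh$ is
$V$ in type (3), and is $T^*\C^n,\C^n,\C^{2n},\C^3,\C^2$ in rows 1--5. Let $\beta_1,\dots,\beta_r\in\ft$ be the dual basis.
Choose a Cartan subalgebra $\ft_K\supset\ft$ of $\fk$, and put
\[R=\{\text{coroots of }\fk\}\cup\{\text{Weyl group conjugates of the }\pm\beta_i\}\subset(\ft_K,\kappa).\]
The {\em reduced root system} of a Lie superalgebra is the set of its roots $\gamma$ such that $\gamma/2$ is not a root. We
regard it as a subset of the dual Cartan subalgebra with its standard invariant form; see~\cite{Mu} for the lists.

\begin{thm}
\label{roots}
The rule above is a bijection from the blocks of types \textup{(1)--(3)} with a level to the reduced root systems of
\begin{gather*}
\fgl_1,\quad\text{simple Lie algebras},\quad\fsl(m|n)\ (m>n\geq1),\quad\fgl(n|n),\\
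\osp(m|2n)\ (m,n\geq1),\quad D(2,1;\alpha),\quad F(4),\quad G(3).
\end{gather*}
Both sides are taken up to isomorphism and rescaling of the form.
\end{thm}

\begin{proof}
In type (1) we get the roots of the Langlands dual Lie algebra. The reduced root system of $\osp(1|2n)$ is $B_n$, so it is
among these. In the other cases let $\varepsilon_i,\delta_j$ be the standard cocharacters of the two summands of $\fk$.

In row 1, with $m=a+n$, identify $\fk$ with the quotient of $\fgl_m\oplus\fgl_n$ by the diagonal scalars. Then
$\beta_i=\varepsilon_i+\delta_i$, and the conjugates are $\pm(\varepsilon_i+\delta_j)$. After changing the signs of the
$\delta_j$, we obtain the roots of $\fsl(m|n)$. The first block of type (3) gives $\fgl(n|n)$ in the same way.

In rows 2, 3 and in the second block of type (3), again $\beta_i=\varepsilon_i+\delta_i$, and the conjugates are all the
$\pm\varepsilon_i\pm\delta_j$. In row 2 write $\{a+n,n\}=\{2k,2l+1\}$. The coroots form $D_k\times C_l$, and we get
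$\osp(2k|2l)$ for all $k,l\geq1$. For $\fk=\fsp_{2m}\oplus\fsp_{2n}$, $m\geq n$, the coroots form $B_m\times B_n$. We get the
common reduced root system of $\osp(2m+1|2n)$ and $\osp(2n+1|2m)$.

In rows 4 and 5 let $\delta$ be the coroot of $\fsl_2$. In row 4, $\beta_1=\frac12(\varepsilon_1+\varepsilon_2+\varepsilon_3+\delta)$,
and the coroots form $B_3\times A_1$. This is $F(4)$. In row 5, $\fq$ is a long root subalgebra, so
$\beta_1=\varepsilon+\delta$ for a short coroot $\varepsilon$ of $G_2$. This is the reduced root system of $G(3)$.

In each case the form of the superalgebra is invariant under the Weyl group and vanishes on the span of the $\beta_i$. So it
extends to a level. A level is unique up to a scalar, with two exceptions. For $\fk=\fgl_n\oplus\fgl_n$ it is unique up to a
scalar and an automorphism of the center fixing $\fh\cap\fz$. For row 2 with $(a,n)=(1,3)$ we have $\fk=\fsl_2^{\oplus3}$,
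with coroots $\pm h_1,\pm h_2,\pm h_3$, and $\beta_1=\frac12(h_1+h_2+h_3)$. A level is then a triple of nonzero numbers
$\kappa(h_i,h_i)$ with sum zero. It is proportional to $(-1-\alpha,1,\alpha)$, and we get $D(2,1;\alpha)$. This proves
that the map is well defined and surjective.

The non-isotropic elements of $R$ are the coroots, so $(\ft_K,\kappa,R)$ determines $\fk$ and $\kappa$. By inspection, the
only non-isomorphic quadruples on our list with isomorphic $\fk$ are row 3 with $(a,n)=(4,1)$ and row 4. They have 12 and 16
isotropic roots respectively. This proves injectivity.
\end{proof}

\end{document}
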